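# A short proof that the Gauss curvature flow becomes round

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivaki proved that a convex hypersurface with small entropy becomes round under the Gauss curvature flow. We give a short proof that needs no hypothesis on the entropy. It uses Firey's monotonicity formula, Minkowski's inequality applied to projective images of the body, and one application of the maximum principle.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^n$, $n\ge2$, and let $|K|$ denote volume. We call a convex body *smooth* if its boundary is $C^\infty$ with positive principal curvatures. Smooth bodies $K_t$ move by the Gauss curvature flow if their inward normal speed is the Gauss curvature $\mathcal K$. Put $\tilde K=(|B|/|K|)^{1/n}K$.

**Theorem.** *Let $K_t$, $0\le t<T$, be smooth convex bodies that move by the Gauss curvature flow and shrink to the origin as $t\to T$. Then $\tilde K_t\to B$ in $C^\infty$.*

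The main theorem of Ivaki [I1, Theorem 2.3] is this statement for $n\ge4$, under the extra hypothesis that $\tilde K_0$ has small entropy. His two auxiliary theorems are not needed here, but we recover them in the appendix.

### Previous results

Firey [F] introduced the flow and treated symmetric bodies. Tso [T] showed that every smooth body shrinks to a point. The Theorem is due to Gage and Hamilton [GH] for $n=2$ and to Andrews [A] for $n=3$. Ivaki's proof for small entropy combines a stability estimate with results of Guan–Ni [GN], Andrews–McCoy [AM] and Chow [C].

In general, Guan and Ni [GN] proved smooth convergence to a self-similar solution; see also [AGN]. Choi and Daskalopoulos [CD] proved that such solutions are round; see also [BCD]. Other proofs of this last fact were given by Saroglou [Sa] and by Ivaki and Milman [IM].

The simplest complete proof I know of is [GN] followed by [IM]. Its steps are:

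1. entropy monotonicity, and a lower bound for the entropy from the Blaschke–Santaló inequality;
2. a study of the entropy point, leading to a positive lower bound for the support function;
3. an upper bound for $\mathcal K$;
4. a lower bound for $\mathcal K$, from Chow's Harnack inequality or from the flow of polar bodies [I2];
5. bounds for the principal curvatures, from the evolution equation of the curvature tensor;
6. higher regularity and passage to a self-similar limit;
7. classification of the limit by the local Brunn–Minkowski inequality.

### What is new

The Theorem is known; the contribution is the proof. It rests on two lemmas.

- **Lemma 2** says that a bounded body whose cone-volume density is close to $1$ *in $L^1$* is close to $B$. It needs no curvature bound and no uniform lower bound for the support function. The entropy controls exactly this $L^1$ distance, so we reach the ball before making any curvature estimate. This removes step 2 and the self-similar limit, and takes the place of step 7. The earlier stability theorem of Hu and Ivaki [HI] needs pointwise control of the density.
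- **Lemma 3** replaces steps 3–5 by one scalar maximum principle, with no gradient terms and no commutation formulas.

Step 1 survives as Lemma 1, without the Blaschke–Santaló inequality.

Several ideas are borrowed. Lemma 1 condenses arguments of [F] and [GN]. The deformation in Lemma 2 integrates the test functions of [IM]; such projective deformations were used for another purpose by Klartag [Kl]. The denominator $h-c$ in Lemma 3 is Tso's. Uniform convergence is also proved before two-sided curvature bounds in the recent work [LWZZ] on $\sigma_k$-flows, whose theorem excludes the Gauss curvature.

### Tools

Beyond elementary facts, we use two textbook results.

**(M) Minkowski's inequality** [S, Theorem 7.2.1]. If $K$ is a smooth convex body with outer normal $\nu$, and $L$ is a convex body with support function $h_L$, then
$$\frac1n\int_{\partial K}h_L(\nu)\ge |K|^{(n-1)/n}|L|^{1/n}.$$

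**(R) Evans–Krylov and Schauder estimates** [Kr, §5.5], [L, Chapters IV and XIV]. Let $f$ be a smooth solution of $f_\tau=\Phi(D^2f,Df,f,x)$ in a cylinder. Suppose that $\Phi$ is smooth on an open set that is convex in the Hessian variable, and is elliptic and concave in that variable. If $(D^2f,Df,f,x)$ stays in a compact subset of this set, then each derivative of $f$ is bounded on interior subcylinders. The bound depends only on $\Phi$, the compact subset, the cylinders and the order of the derivative.

## 2. Notation

An integral $\int f$ without a domain is the **average** over the unit sphere $S$. We write $\nabla,\Delta_S$ for spherical derivatives and $D,\Delta$ for Euclidean ones. Put $A[f]=\nabla^2f+fI$. If $f$ is $1$-homogeneous, then at $u\in S$
$$Df=fu+\nabla f,\qquad \Delta f=\Delta_Sf+(n-1)f=\operatorname{tr}A[f]. \tag{1}$$

Let $\Omega$ be a smooth convex body with $|\Omega|=|B|$ and with the origin in its interior. Let $h(u)=\max_{x\in\Omega}x\cdot u$ be its support function. The boundary point with normal $u$ is $X=Dh(u)$. The eigenvalues of $A=A[h]$ are the principal radii, and $\mathcal K=1/\det A$. Define
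$$w=\frac h{\mathcal K},\qquad \delta=\int|w-1|.$$
The function $w$ is the cone-volume density. The divergence theorem gives $\int w=1$.

Now consider the flow. By scaling, assume $|K_0|=|B|$. Since $\frac d{dt}|K_t|=-\int_{\partial K_t}\mathcal K=-n|B|$, we have $|K_t|=(1-nt)|B|$ and $T=1/n$. Put
$$\tau=-\tfrac1n\log(1-nt),\qquad \Omega_\tau=\tilde K_t=e^\tau K_t .$$
The support function $h$ of $\Omega_\tau$ is positive, because the $K_t$ shrink strictly. It solves
$$h_\tau=h-\mathcal K\qquad\text{on }S\times[0,\infty). \tag{2}$$

## 3. The entropy

**Lemma 1.** *There is $R$ such that $\Omega_\tau\subset RB$ for all $\tau$. Moreover, $\int_0^\infty\delta(\tau)^2\,d\tau<\infty$.*

*Proof.* By (2), the identity $\int w=1$ and the Cauchy–Schwarz inequality,
$$\frac d{d\tau}\int\log h=\int\Big(1-\frac1w\Big)=-\int\frac{(w-1)^2}{w}\le-\delta^2. \tag{3}$$

Let $d(\tau)\ge1$ be the diameter of $\Omega_\tau$. Fix a time $t_1$, corresponding to $\tau_1$. Let $z$ be the midpoint of a longest chord of $K_{t_1}$, and let $e$ be a unit vector along that chord. By strict convexity, $z$ is interior to $K_t$ for $t\le t_1$.

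So (3) also applies on $[0,\tau_1]$ to the flow $K_t-z$, whose normalized support function is $h^z=h-e^\tau z\cdot u$. We have
$$h^z(u,\tau_1)\ge\tfrac12d(\tau_1)\,|u\cdot e|,\qquad h^z(u,0)\le d(0).$$
With $c_n=-\int\log(|u\cdot e|/2)<\infty$, monotonicity gives
$$\log d(\tau_1)-c_n\le\int\log h^z(\cdot,\tau)\le\log d(0)\qquad(0\le\tau\le\tau_1).$$
Thus $R=e^{c_n}d(0)$ works.

Now fix $\tau$ and let $\tau_1\to\infty$. Then $z\to0$, so $\int\log h(\cdot,\tau)\ge-c_n$. Integrating (3) finishes the proof. ∎

## 4. Projective images

**Lemma 2.** *Let $\Omega_j\subset RB$ be smooth convex bodies of volume $|B|$ with the origin in their interiors. If $\delta(\Omega_j)\to0$, then their support functions tend to $1$ uniformly on $S$.*

*Proof.* We first work with one such body $\Omega$. Constants $C$ depend only on $n$ and $R$. For $|y|\le 1/(2R)$ let
$$\Omega^y=\Big\{\frac{x}{1-x\cdot y}:x\in\Omega\Big\}.$$
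Projective maps preserve segments, so this is a convex body with the origin in its interior. Let $\phi(\cdot,y)$ be its support function. We compare the two functions
$$F(y)=\int\frac{\phi(\cdot,y)}h,\qquad G(y)=\Big(\frac{|\Omega^y|}{|B|}\Big)^{1/n},$$
which both equal $1$ at $y=0$.

**Step 1: $F-G$ is almost nonnegative.** For $x\in\Omega$ we have $x\cdot u\le\phi\,(1-x\cdot y)$, with equality for some $x$. In other words,
$$\phi=h(u+\phi y). \tag{4}$$
Since $h$ is $R$-Lipschitz, $|\phi-h|\le R|y|\phi$. Hence $\phi\le 2h$ and
$$|\phi/h-1|\le2R|y|. \tag{5}$$
By (M), $G\le\int\phi/\mathcal K=\int(\phi/h)w$. Therefore
$$F(y)-G(y)\ge\int\Big(\frac\phi h-1\Big)(1-w)\ge-2R|y|\delta. \tag{6}$$

**Step 2: the Laplacian of $F$.** For $u\ne0$ we have $\phi>0$, so $u+\phi y\neq0$ by (4). Also $|y\cdot Dh|\le\frac12$. The implicit function theorem applied to (4) shows that $\phi$ is smooth for $u\neq 0$, and that
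$$\partial_{y_i}\phi=\phi\,\partial_{u_i}\phi .$$
Hence $\partial_{y_i}^2\phi=\partial_{u_i}(\phi^2\partial_{u_i}\phi)$. Summing over $i$ gives
$$\Delta_y\phi=\phi\,\big(2|D\phi|^2+\phi\Delta\phi\big),$$
where $D$ and $\Delta$ act on $u$. The bracket is nonnegative because $\phi$ is convex in $u$. So (5) yields $\Delta_yF\le(1+2R|y|)\,Q(\phi)$, where, by (1),
$$Q(f):=\int\big(2|Df|^2+f\Delta f\big)=\int\big((n+1)f^2+|\nabla f|^2\big)=\int\big(2nf^2-f\Delta f\big).$$
The last form shows that $Q(\phi)\le C$, and that
$$Q(\phi)-Q(h)=\int(\phi-h)\big(2n(\phi+h)-\Delta(\phi+h)\big)\le C|y|.$$
Here we used (5) and the fact that $\Delta(\phi+h)$ is nonnegative with average $(n-1)\int(\phi+h)\le C$. Thus
$$\Delta_yF\le\int\big((n+1)h^2+|\nabla h|^2\big)+C|y|. \tag{7}$$

**Step 3: the Laplacian of $G$.** The Jacobian of the projective map is $(1-x\cdot y)^{-n-1}$, which equals $\frac1n\operatorname{div}\big(x(1-x\cdot y)^{-n}\big)$. Hence
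$$G(y)^n=\frac1{|B|}\int_\Omega(1-x\cdot y)^{-n-1}dx=\int(1-X\cdot y)^{-n}\,w. \tag{8}$$
Since $|X|\le R$ and $\int w=1$, the third derivatives of $G$ are bounded by $C$. Differentiating at $0$ gives
$$\Delta_yG(0)=(n+1)\int|X|^2w-(n-1)\Big|\int Xw\Big|^2.$$
Replacing $w$ by $1$ costs at most $C\delta$. With $a=\int X$, we get
$$\Delta_yG\ge(n+1)\int\big(h^2+|\nabla h|^2\big)-(n-1)|a|^2-C(|y|+\delta). \tag{9}$$

**Step 4: comparison.** Put $\ell(u)=a\cdot u$. Since $\Delta_S\ell=-(n-1)\ell$,
$$|a|^2=\int Dh\cdot D\ell=\int(h\ell+\nabla h\cdot\nabla\ell)=\frac n{n-1}\int\nabla h\cdot\nabla\ell .$$
Also $\int|\nabla\ell|^2=\frac{n-1}n|a|^2$. It follows that
$$n\int|\nabla h|^2-(n-1)|a|^2=n\int|\nabla(h-\ell)|^2 .$$
Let $0<r\le1/(2R)$. Subtracting (9) from (7), we find that on $|y|\le r$
$$\Delta_y(F-G)\le\mu:=-n\int|\nabla(h-\ell)|^2+C(r+\delta).$$
The function $F-G-\mu|y|^2/(2n)$ is superharmonic and vanishes at $0$. So it is nonpositive at some point with $|y|=r$. By (6), $-2Rr\delta\le\mu r^2/(2n)$, and therefore
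$$\int|\nabla(h-\ell)|^2\le C\Big(r+\frac\delta r\Big). \tag{10}$$

**Step 5: the limit.** The support functions $h_j$ of $\Omega_j$ are uniformly bounded and Lipschitz. So it suffices to identify the limit of a uniformly convergent subsequence, along which we may assume $a_j\to a$.

In (10), let $j\to\infty$ and then $r\to0$. By the Poincaré inequality, the limit of $h_j$ is a constant plus $a\cdot u$. The limit body has volume $|B|$, so it is $B+a$.

Finally, differentiating the two integrals in (8) at $y=0$ gives
$$\frac{n+1}{|B|}\int_{\Omega_j}x\,dx=n\int X_jw_j=na_j+O(\delta(\Omega_j)).$$
In the limit, $(n+1)a=na$. Hence $a=0$. ∎

*Remark.* At $y=0$ we have $D_y\phi=hX$, which is the variation used in [IM]. The infinitesimal inequality used there contains $\int hw\,\Delta h$, and $L^1$ closeness does not allow one to replace $w$ by $1$ in that term. In (6) we make the replacement before differentiating.

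## 5. One maximum principle

**Lemma 3.** *Let $h$ be a smooth solution of (2) with $A>0$ and $0<2c\le h\le R$. Then $C^{-1}I\le A\le CI$ for a constant $C$ independent of $\tau$.*

*Proof.* The linearization of (2) at $h$ is
$$\mathcal Lf=f_\tau-f-\mathcal K\operatorname{tr}\big(A^{-1}A[f]\big).$$
Let $H=\operatorname{tr}A^{-1}$ be the sum of the principal curvatures. Then
$$\mathcal L1=-1-\mathcal KH,\qquad \mathcal Lh=-n\mathcal K,\qquad \mathcal Lh_\tau=0. \tag{11}$$

The function $1/\det$ is convex on positive definite matrices. So $\mathcal L(\hat h-h)\le0$ for every solution $\hat h$ of (2) with $A[\hat h]>0$. Apply this to the rotations of $h$ by angles $\pm s$ in the $(u_i,u_j)$-plane. Add the two inequalities, divide by $s^2$ and let $s\to0$. This gives $\mathcal L(Z_{ij}^2h)\le0$, where $Z_{ij}=u_i\partial_j-u_j\partial_i$.

Since $\Delta_S=\sum_{i<j}Z_{ij}^2$, we get $\mathcal L(\Delta_Sh)\le0$. By (11), the positive function
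$$W=\operatorname{tr}A+\mathcal K=\Delta_Sh+nh-h_\tau$$
therefore satisfies $\mathcal LW\le0$.

Let $M$ be the maximum of $W/(h-c)$ on $S\times[0,\tau_1]$, and suppose it is attained at a positive time. At that point $f=W-M(h-c)$ satisfies $f=0$, $f_\tau\ge0$ and $\nabla^2f\le0$. Thus $\mathcal Lf\ge0$, and so
$$0\ge\mathcal L(h-c)=c+c\,\mathcal KH-n\mathcal K .$$
With $\Lambda=n/c$, this gives both $H\le\Lambda$ and $\mathcal K\ge1/\Lambda$.

So at that point the $n-1$ principal curvatures are at most $\Lambda$, and their product is at least $1/\Lambda$. Hence $\mathcal K$ and each principal radius are at most $\Lambda^{n-1}$. It follows that $M\le n\Lambda^{n-1}/c=\Lambda^n$.

Thus $W/(h-c)$ never exceeds the larger of $\Lambda^n$ and its initial maximum. So $\operatorname{tr}A$ and $1/\det A$ are bounded above, which proves the lemma. ∎

## 6. Proof of the Theorem

Fix $\eta>0$. For $\tau\ge\eta$, let $\tau^-$ and $\tau^+$ minimize $\delta$ on $[\tau-\eta,\tau]$ and $[\tau,\tau+\eta]$ respectively. By Lemma 1, $\delta(\tau^\pm)\to0$ as $\tau\to\infty$. By Lemma 2, $h(\cdot,\tau^\pm)\to1$ uniformly. Since $e^{-\tau}h$ decreases in time,
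$$e^{-\eta}h(\cdot,\tau^+)\le h(\cdot,\tau)\le e^{\eta}h(\cdot,\tau^-).$$
As $\eta$ is arbitrary, $h(\cdot,\tau)\to1$ uniformly.

In particular, $h$ has a positive lower bound on $S\times[0,\infty)$. Lemma 3 gives $C^{-1}I\le A\le CI$, and we also have $|\nabla h|\le R$. The right side $h-1/\det A$ of (2) is elliptic and concave in the Hessian on $\{A>0\}$. So (R), applied in coordinate charts on time intervals of fixed length, bounds $\|h(\cdot,\tau)\|_{C^k}$ for every $k$, uniformly in $\tau\ge1$.

The interpolation inequality
$$\|f\|_{C^k}\le C_{n,k}\|f\|_{C^0}^{1/2}\|f\|_{C^{2k}}^{1/2} \tag{12}$$
with $f=h-1$ now gives $h\to1$ in $C^\infty$. Hence the parametrizations $X=hu+\nabla h$ of $\partial\tilde K_t$ converge smoothly to the identity map of $S$. ∎

## Appendix. The auxiliary theorems of [I1]

Nothing here is used above. Up to a dimensional factor, the entropy in [I1] is
$$\mathcal E(K)=\sup_{z\in\operatorname{int}K}\int\log(h_K-z\cdot u),$$
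and $e(K)$ denotes the maximizing point.

**(a) [I1, Theorem 2.1].** *If $|K|=|B|$ and $\mathcal E(K)\le\varepsilon\le1$, then $\|h_{K-e(K)}-1\|_{C^0}\le C_n\varepsilon^{1/(n+1)}$.*

Any fixed upper bound on $\varepsilon$ would do. Some bound is necessary, although it is left implicit in [I1], because $\mathcal E(K)\le\log\operatorname{diam}K$.

*Proof.* Let $d=\operatorname{diam}K$. Take $z$ halfway between an interior point and the midpoint of a longest chord, whose unit direction we call $v$. Then $h_{K-z}\ge\frac d4|u\cdot v|$, so $d\le C_n$.

The Blaschke–Santaló inequality [S] says that some translate of $K$ has a positive support function $f$ with $\int f^{-n}\le1$. Put $\psi(s)=s-1-\log s$. Then
$$\int\psi(f^{-n})\le n\int\log f\le n\varepsilon.$$
The function $h=h_{K-e(K)}$ satisfies $\int h=\int f$ and $\int\log h\ge\int\log f$. Hence $\int\psi(h)\le\int\psi(f)$. For $0<s\le C_n$ we have $(s-1)^2\le C\psi(s)\le C'\psi(s^{-n})$. Therefore $\int(h-1)^2\le C\varepsilon$.

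Let $m=\max|h-1|\le d$. Since $h$ is $d$-Lipschitz, $|h-1|\ge m/2$ on a cap of radius $m/(2d)$. Thus $m^{n+1}\le C\varepsilon$. ∎

**(b) [I1, Theorem 2.2].** *In the setting of the Theorem, suppose $\mathcal E(\tilde K_0)\le\varepsilon$. Then there is $\bar t<T$ such that $\|h_{\tilde K_t-e(\tilde K_t)}-1\|_{C^k}\le C_{n,k}\sqrt\varepsilon$ for all $k$ and all $t\ge\bar t$.*

*Proof.* If $\varepsilon=0$, then $K_0$ is a ball by (a), and so is every $K_t$. Let $\varepsilon>0$ and put $f=h_{\tilde K_t-e(\tilde K_t)}-1$. By Jensen's inequality and the Theorem, $\mathcal E(\tilde K_t)\le\log\int h\to0$. So by (a), eventually $\|f\|_{C^0}\le\varepsilon$.

By the Theorem, eventually $\frac12\le h\le2$ and $\frac12I\le A\le2I$. From one unit of normalized time later, (R) gives $\|f\|_{C^{2k}}\le C_{n,k}$ for all $k$. Now apply (12). ∎
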